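# Porcupine-like horseshoes with infinitely many phase transitions and prescribed Lyapunov spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Díaz and Gelfert constructed transitive partially hyperbolic sets, called porcupines, with a gap in the central Lyapunov spectrum and a first-order phase transition. Díaz, Gelfert and Rams later obtained any finite number of each. We construct a real-analytic porcupine with all the properties in the original theorem and infinitely many first-order phase transitions. In class $C^1$, the transitions on a half-line can form any prescribed countable set. We also characterize the compact sets, with values of both signs, that are central spectra of almost one-to-one step porcupines. In particular, a $C^\infty$ porcupine can have infinitely many gaps.

## 1. Introduction

### 1.1 Setting

Let $I=[0,1]$ and let $(\Sigma_d,\sigma)$ be the two-sided full shift on $d$ symbols. A *step skew product* is a map
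$$F(\xi,x)=(\sigma\xi,f_\xi(x)),$$
where $f_\xi$ depends only on finitely many symbols $\xi_{-m},\dots,\xi_m$, is a $C^1$ diffeomorphism of a neighbourhood of $I$ onto its image, and satisfies $f_\xi(I)\subset I$. Write $F^n(\xi,x)=(\sigma^n\xi,f^n_\xi(x))$ and
$$\Lambda=\bigcap_{n\ge0}F^n(\Sigma_d\times I).$$
The fibre of $\Lambda$ over $\xi$ is the *spine* $\bigcap_n f^n_{\sigma^{-n}\xi}(I)$. It is either a point (*trivial*) or an interval.

We call $\Lambda$ a *step porcupine* if it is transitive and locally maximal, and each kind of spine occurs for uncountably many $\xi$. It is *almost one-to-one* if the points with trivial spine are dense in $\Lambda$.

Identify $\Sigma_d$ with an affine horseshoe of unstable dimension $u\ge1$ whose rates dominate those of the fibre maps. Then $F$ extends to a local diffeomorphism on a finite union of boxes, as regular as the fibre maps. The fibre direction is the central bundle. Saddles have index $u$ or $u+1$ according as their central exponent is negative or positive. Homoclinic classes are taken relative to an isolating neighbourhood. The examples of [DG, DGR1, DGR2] are built in this way.

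Put $\varphi^c(\xi,x)=\log|f'_\xi(x)|$. The *spectrum* is the set of central exponents of Lyapunov regular points of $\Lambda$. A *gap* is a bounded component of the complement of its closure. Let $P(t)$ be the pressure of $-t\varphi^c$ on $\Lambda$. A *first-order phase transition* is a point where $P$ is not differentiable. It is *rich* if two equilibrium states of positive entropy coexist there.

### 1.2 Previous results

Building on [DHRS, LOR], the main theorem of Díaz and Gelfert [DG, Theorem 2] gives a porcupine over $\Sigma_2$ with the following properties.

* **(A)** Spines are non-trivial over an uncountable dense set of sequences and trivial over a residual set. The points with non-trivial spine form an uncountable dense subset of $\Lambda$.
* **(B)** Saddles of index $u+1$ are dense in $\Lambda$, and there are infinitely many saddles of index $u$.
* **(C)** The spectrum contains a neighbourhood of $0$ and has a gap in $(0,\infty)$. There is a first-order phase transition.
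* **(D)** $\Lambda$ is the homoclinic class of a saddle of index $u+1$. It contains a non-trivial homoclinic class of index $u$, and a saddle $Q$ of index $u+1$ whose class is $\{Q\}$.

Díaz, Gelfert and Rams made the transition rich [DGR1]. The strongest result I know is their theorem in [DGR2]: for each **finite** $k$ there is a $C^\infty$ multi-step example over $\Sigma_3$ with $k$ gaps and $k$ rich transitions. Gaps do not occur in the periodic spectrum of $C^1$-generic homoclinic classes [ABCDW]; see also [DGWY].

Infinitely many transitions are known in other settings. Dobbs [Do] obtains them for infinitely renormalizable unimodal maps, where they come from a failure of transitivity. They also occur for merely continuous potentials on shifts [KQW, KQ, HLT].

### 1.3 New results

**Theorem 1.** *There is a real-analytic step porcupine over $\Sigma_2$ satisfying (A)–(D), in which saddles of both indices are dense, and a sequence $0>t_1>t_2>\cdots\to-\infty$ such that:*

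1. *Each $t_k$ is a first-order phase transition with exactly two ergodic equilibrium states, both of positive entropy.*
2. *At every other $t<t_1$, the pressure is real-analytic and the equilibrium state is unique.*
3. *$t_{k+2}/t_k\to256$.*

*The equilibrium states alternate between two disjoint horseshoes, so they have no limit as $t\to-\infty$.*

**Theorem 2.** *Let $\alpha>0$ and let $\phi$ be a continuous function on a full shift with at least two symbols. There are a $C^1$ step porcupine over $\Sigma_2$ satisfying (A)–(D) and constants $L,M>0$ such that*
$$P(-\beta)=\frac{P_\sigma(\beta\phi)+M\beta}{L}\qquad\text{for all }\beta\ge\alpha,$$
*where $P_\sigma$ denotes pressure on the shift. In particular, the first-order transitions in $(-\infty,-\alpha)$ can form any prescribed countable set, even a dense one, and can all be rich.*

**Theorem 3.** *Let $K\subset\mathbb R$ be compact with $\min K<0<\max K$. Consider the conditions*

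* *(i) $[\min K,0]\subset K$;*
* *(ii) for every $\varepsilon>0$, the set $K\cap[\varepsilon,\infty)$ has finitely many components.*

*(a) If $K$ is the closure of the spectrum of a step porcupine, then (ii) holds. If the porcupine is almost one-to-one, then (i) holds too.*

*(b) If (i) and (ii) hold, then $K$ is the spectrum of an almost one-to-one $C^1$ step porcupine over $\Sigma_2$. This porcupine is a homoclinic class and satisfies (A), and each point of $K$ is the exponent of an ergodic measure. If $0\in\operatorname{int}K$, it also satisfies (B) and (D). It is $C^\infty$ if $K$ has finitely many components, or if the right endpoints $r_1>r_2>\cdots$ of the components contained in $(0,\infty)$ are $O(n^{-j})$ for every $j$.*

Thus a step porcupine satisfying (C) has only finitely many positive gaps. If the spectrum need not contain a neighbourhood of $0$, both finite counts in [DGR2] can be made infinite at once.

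**Corollary 4.** *There is a $C^\infty$ step porcupine over $\Sigma_2$, which is a homoclinic class, with infinitely many gaps and infinitely many rich first-order phase transitions.*

Our examples are multi-step, like those of [DGR2]; the examples of [DG] are one-step. Analyticity refers to the local diffeomorphism near $\Lambda$.

**Method.** We use the principle of [DG] that expansion near an exposed piece is cancelled by the contraction needed to approach it. We arrange this cancellation for prescribed Cantor repellers in the fibre. For Theorem 1 we use two repellers whose low-temperature pressures agree to first order. Their difference at second order is an oscillating series of the type studied by Hardy [Ha].

## 2. Assembling porcupines from modules

A map $g$ is *admissible* if it is $C^1$ near $I$, satisfies $g'>0$ and $g(I)\subset I$, and
$$\operatorname{dist}(g(x),I)<\operatorname{dist}(x,I)\quad\text{for all }x\notin I\text{ near }I.$$
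Compositions of admissible maps are admissible.

A *module* is a finite collection of admissible maps consisting of:

* one or more *entry maps* $e_j$;
* zero or more *approach maps* $\gamma_i$;
* one *transfer map* $\iota$;
* one or more *release maps* $h_i$.

We write $\gamma_v$ and $h_w$ for compositions indexed by words, possibly empty. We require:

* **(M1)** The entry and approach maps have derivative less than $1$ on $I$, and their images cover $I$.
* **(M2)** The Hausdorff distance between $h_w(\iota(I))$ and $h_w(I)$ tends to $0$ as $|w|\to\infty$.

An *excursion* is a composition $h_w\circ\iota\circ\gamma_v\circ e_j$.

### 2.1 The skew product

Take finitely many modules $\mathcal M_0,\mathcal M_1,\dots$. Assume that $\mathcal M_0$ and $\mathcal M_1$ each have exactly one release map, and that it maps $I$ onto $I$.

Give each entry, approach and release map its own *letter*, which is a binary word. The release maps of $\mathcal M_0$ and $\mathcal M_1$ get the *short* letters $0$ and $1$. All others get distinct *long* letters of the form
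$$110\,y_10\,y_20\cdots y_\ell0,\qquad y_i\in\{0,1\},$$
of a common length $L=2\ell+3$. Any odd $L$ that is large enough in terms of the number of maps will do.

A long letter ends in $0$ and contains $11$ only at its beginning. Hence occurrences of long letters cannot overlap. Every $\xi\in\Sigma_2$ is therefore uniquely parsed into its long letters and the remaining single symbols. A concatenation of letters is parsed as written, provided no run of short letters contains a long letter.

Let $a,b$ be letters, with $b$ in the module $\mathcal M$. Define $g_{ab}$, using the maps of $\mathcal M$, by the following table.

| map of $b$ | $a$ is an entry or approach letter of $\mathcal M$ | $a$ is a release letter of $\mathcal M$ | $a$ is in another module |
|---|---|---|---|
| $e_j$ | $e_j$ | $e_j$ | $e_j$ |
| $\gamma_i$ | $\gamma_i$ | $\gamma_i\circ e_1$ | $\gamma_i\circ e_1$ |
| $h_i$ | $\iota$ | $h_i$ | $\iota\circ e_1$ |

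Call $ab$ a *restart* if the expression in the table contains an entry map.

Set $f_\xi=g_{ab}$ if a letter $b$ starts at position $0$ of $\xi$ and is preceded by $a$. Otherwise set $f_\xi=\mathrm{id}$. This defines a step skew product over $\Sigma_2$. An orbit in $\Lambda$ is described by its letters $(a_n)_{n\in\mathbb Z}$ and by points $x_n\in I$ with $x_n=g_{a_{n-1}a_n}(x_{n-1})$.

### 2.2 Topological properties

**Lemma 5 (steering).** *Let $(a_n,x_n)$ be an orbit in $\Lambda$, let $N\ge1$, and let $\delta>0$. There is a word $W=Va_{-k}\cdots a_N$, where $k\ge N$ and $V$ consists of long letters, with the following property. Every orbit in $\Lambda$ that reads $W$ is within $\delta$ of $x_n$ after reading $a_n$, for all $|n|\le N$.*

*Proof.* Fix a module and a point $y\in I$. By (M1), some word $V$ in its entry and approach letters maps $I$ into an arbitrarily small neighbourhood of $y$. We may begin $V$ with an entry letter, so that its action does not depend on what precedes it.

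Suppose that, for some $k\ge N$, the letters $a_{-k-1},a_{-k}$ are not both release letters of one module. Let $g$ be the map of $a_{-k}$ if this is an entry or approach letter, and let $g=\iota$ otherwise. The table shows that $x_{-k}=g(y)$ for some $y\in I$. Choose $V$ for this $y$ in the module of $a_{-k}$. After $V$, the letter $a_{-k}$ acts by $g$. The claim follows by continuity.

Otherwise all $a_{-k}$ with $k\ge N$ are release letters of one module. Then $x_{-N}\in h_w(I)$, where $w=a_{-k+1}\cdots a_{-N}$. By (M2), for large $k$ there is $y\in I$ with $h_w(\iota(y))$ as close to $x_{-N}$ as we wish. Choose $V$ for this $y$. ∎

**Proposition 6.** *$\Lambda$ is an almost one-to-one step porcupine satisfying (A). It is the homoclinic class of a saddle of index $u$, and its topological entropy is $\log2$.*

*Proof.* Consider the maximal invariant set in $\Sigma_2\times[-\delta,1+\delta]$ for small $\delta$. On this compact set, $\operatorname{dist}(x,I)$ does not increase along orbits. While positive, it strictly decreases within $L$ steps. Its maximum is therefore $0$, which proves local maximality.

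Let $c$ be an entry letter. The sequence $\cdots ccc\cdots$ carries a saddle of index $u$. For $W$ as in Lemma 5, the sequence $\cdots cc\,W\,cc\cdots$ has trivial spine and carries an orbit homoclinic to this saddle. The intersection is transverse, since the invariant manifolds are tangent to complementary coordinate subspaces. By Lemma 5 these orbits are dense in $\Lambda$. So $\Lambda$ is almost one-to-one and is the homoclinic class of this saddle. In particular it is transitive, and saddles of index $u$ are dense.

The sequence $\cdots00\,W\,cc\cdots$ has non-trivial spine, because $g_{00}(I)=I$. Hence points with non-trivial spine are dense in $\Lambda$. Changing the distant future of a sequence does not change its spine, so both kinds of spine occur over uncountable dense sets. The length of the spine is upper semicontinuous in $\xi$, so its dense zero set is residual.

The fibre maps are monotone, so an $(n,\varepsilon)$-separated subset of a fibre has at most $1+n/\varepsilon$ points. Bowen's inequality for factor maps [Bo1, Theorem 17] then shows that the entropy is $\log 2$. ∎

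**Lemma 7.** *Suppose $\mathcal M_0$ has a single approach map, whose fixed point $x_*$ lies in no $e_j(I)$. Suppose also that $\iota(x_*)$ is a fixed point of the release map with multiplier greater than $1$. Then $Q=(0^{\mathbb Z},\iota(x_*))$ has index $u+1$ and homoclinic class $\{Q\}$.*

*Proof.* An orbit converging forward to $Q$ ends with an infinite run of the letter $0$, along which $x_n=\iota(x_*)$. Suppose this run has a first letter, and trace the orbit backward from it. No restart can occur, since $x_*$ is fixed by the approach map and lies in no $e_j(I)$. So all earlier letters equal the approach letter of $\mathcal M_0$, and the orbit does not converge backward to $Q$. ∎

### 2.3 Exponents

**Lemma 8.** *Let $\theta\ge0$. Suppose that in each module every excursion satisfies*
$$(h_w\circ\iota\circ\gamma_v\circ e_j)'\le e^{\theta\tau(|w|+1)}\quad\text{on }I,\tag{1}$$
*where $\tau\in\{1,L\}$ is the length of that module's release letters. Then an orbit with forward central exponent greater than $\theta$ eventually reads only release letters of one module. An ergodic measure with exponent greater than $\theta$ is carried by orbits that read only release letters of one module.*

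*Proof.* Begin at a restart and stop at the end of any letter before the next restart. The resulting composition is either a contraction $\gamma_v\circ e_j$, or an excursion lasting at least $\tau(|w|+1)$ steps. By (1), any orbit containing a restart has upper forward exponent at most $\theta$.

An orbit without restarts stays in one module and reads approach letters followed by release letters, where either part may be absent. If it reads only approach letters, its exponent is negative. Orbits with both parts pass from one to the other exactly once, so they form a null set by Poincaré recurrence. ∎

We also record that a gap with exponents of ergodic measures on both sides forces a first-order transition. Indeed, $P=\max(P^-,P^+)$, where $P^\pm$ are the suprema in the variational principle over the ergodic measures on the two sides. The slopes of these convex functions are separated by the width of the gap. So their graphs cross, and $P$ has a corner there.

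## 3. Modules on the real line

In this section, entry and approach maps act on a compact interval $J$, identified affinely with $I$. Release maps act on $[-\infty,\infty]$, identified with $I$ by
$$\kappa(x)=\tfrac12+\tfrac1\pi\arctan x.$$
The transfer map is the inclusion $J\subset\mathbb R$. The derivative in (1) is then $|J|\,(\kappa\circ h_w\circ\gamma_v\circ e_j)'$. All affine maps are taken increasing.

Each release map below is an increasing diffeomorphism of $\mathbb R$. Near $\pm\infty$ it is analytic in the coordinate $1/x$, with $\lim h(x)/x\in(1,\infty)$. So $\kappa h\kappa^{-1}$ extends analytically across the endpoints of $I$, which are hyperbolic attracting fixed points. In particular it is admissible.

We use the odd rational function
$$\psi(x)=x+\frac{x^3}{1+x^2},\qquad \psi'(x)=1+\frac{3x^2+x^4}{(1+x^2)^2}\in\Big[1,\frac{17}8\Big].$$

### 3.1 The saddle module

Fix $\theta>0$ and let $J=[-1,1]$. The approach map is $x/2$. The entry maps are affine onto $[-1,-\frac12]$ and $[\frac12,1]$. The release map is $e^\theta x$.

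Conditions (M1), (M2) and the hypotheses of Lemma 7 are immediate. For $s>0$ and $|z|\ge\frac12$ we have $s/(1+s^2z^2)\le1$. Hence every excursion has derivative less than $1$. Orbits that eventually read only the release letter have exponent at most $\theta$.

### 3.2 The blender module

This is an elementary form of the blenders of [BD]. Let $J=[-1,2]$, with affine entry maps onto $[-1,0]$, $[0,1]$ and $[1,2]$, and no approach maps. The release maps are
$$h_1(x)=2x,\qquad h_2(x)=2x-1,\qquad h_3(x)=\tfrac34\psi(x).$$
Outside $\operatorname{int}J$ we have $h_i(x)/x\ge9/8$, which gives (M2). Since $h_i'\le2$, excursions have derivative at most $2^{|w|}$. Orbits that eventually read only these release letters have exponent at most $(\log2)/L$.

**Lemma 9.** *If the blender module is used, then $\Lambda$ is the homoclinic class of a saddle of index $u+1$, and the spectrum contains a neighbourhood of $0$.*

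*Proof.* Denote letters by their maps. The sequence $\cdots h_1h_1\cdots$ and the point $0\in\mathbb R$ define a saddle $R$ of index $u+1$. Take $W$ from Lemma 5, let $e$ be the entry map onto $[0,1]$, and consider
$$\cdots h_1h_1\,W\,e\,h_1.$$
Every real value of the fibre coordinate just before $W$ gives an orbit in the unstable manifold of $R$. The word $Weh_1$ sends these values onto a non-degenerate subinterval of $[0,1]\subset\mathbb R$. This interval contains a dyadic rational in $(0,1)$, which some word in $h_1,h_2$ sends to $0$. Append that word and then $h_1h_1\cdots$. We obtain a transverse homoclinic orbit of $R$ that reads $W$. Such orbits are dense by Lemma 5.

The maps $h_1$ and $h_3$ fix $0$, with multipliers $2$ and $3/4$. Bernoulli measures on these two letters give all exponents in $\frac1L[\log\frac34,\log2]$. ∎

### 3.3 Cantor modules

Let $\gamma_1,\dots,\gamma_k$ be $C^1$ diffeomorphisms of $\mathbb R$ with $0<\gamma_i'\le\frac12$, whose inverses behave at infinity as above. Assume that the intervals $\gamma_i(J)$ are pairwise disjoint and lie in $\operatorname{int}J$.

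Use the $\gamma_i$ as approach maps and $h_i=\gamma_i^{-1}$ as release maps. As entry maps take any finite family of affine maps whose images have union
$$D=J\setminus\bigcup_i\gamma_i(\operatorname{int}J).$$
Then (M1) holds. Each $h_i(J)$ contains a neighbourhood of $J$, and $h_i'\ge2$. So points outside $\operatorname{int}J$ tend to $\pm\infty$ under $h_w$, uniformly as $|w|\to\infty$. This gives (M2).

The release maps contract near $\pm\infty$ in the coordinate $\kappa$. Hence both
$$C_1=\max_i\sup h_i',\qquad C_2=\max\Big\{1,\ \sup_{w,\ y\notin\operatorname{int}J}(\kappa\circ h_w)'(y)\Big\}$$
are finite.

**Lemma 10.** *For all words $v,w$ and all $z\in D$, we have $(\kappa\circ h_w\circ\gamma_v)'(z)\le C_1C_2$.*

*Proof.* Cancel adjacent pairs $h_i\circ\gamma_i$. If no release map remains, the derivative is at most $1$. Otherwise the first remaining $h_i$ acts on a point of $D$, or on a point of $\gamma_j(J)$ with $j\ne i$. It sends that point outside $\operatorname{int}J$. This step contributes at most $C_1$, and the rest contributes at most $C_2$. ∎

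An orbit that eventually reads only release letters of this module $\mathcal M$ either stays in $J$ from then on, or tends to $\pm\infty$ and has negative exponent. Let $\Lambda_{\mathcal M}$ consist of the orbits that read these letters and stay in $J$ at all times. On such an orbit, the point preceding the letters $\omega=\omega_0\omega_1\cdots$ is
$$X(\omega)=\lim_{n\to\infty}\gamma_{\omega_0}\circ\cdots\circ\gamma_{\omega_n}(0).$$
So $\Lambda_{\mathcal M}$ is a horseshoe, conjugate to a tower of height $L$ over $\Sigma_k$. Up to the coboundary coming from $\kappa$, the sum of $\varphi^c$ over one letter is
$$\varphi_{\mathcal M}(\omega)=-\log\gamma'_{\omega_0}(X(\sigma\omega)).$$
By Abramov's formula,
$$P_{F|\Lambda_{\mathcal M}}(\beta\varphi^c)=\tfrac1L\,P_\sigma(\beta\varphi_{\mathcal M}).\tag{2}$$

## 4. Proof of Theorem 1

### 4.1 The example

Let $J=[-5,5]$, $Y_1=\{-2,2\}$ and $Y_2=\{1,4\}$. For $j=1,2$, form a Cantor module from the three maps
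$$\gamma_0(x)=\frac{x}{16},\qquad \gamma_y(x)=y+\frac{\psi(x)}{15}\quad(y\in Y_j).$$
Since $\psi(5)<10$, we have $\gamma_y(J)\subset(y-\frac23,y+\frac23)$. Also $\gamma_0(J)=[-\frac5{16},\frac5{16}]$. So the three images are disjoint and lie in $\operatorname{int}J$. All derivatives lie in $[\frac1{16},\frac17]$.

By Lemma 10, we can choose entry maps with slopes so small that all excursions have derivative at most $1$. Denote the two horseshoes by $\Lambda_1,\Lambda_2$ and their potentials by $\varphi_1,\varphi_2$.

Add the blender module, and take two saddle modules as $\mathcal M_0,\mathcal M_1$. The number of letters does not depend on $\theta$, so we may fix $L$ and then put $\theta=(\log2)/L$. All fibre maps are real-analytic.

Proposition 6 and Lemmas 7 and 9 give (A), (B), (D), density of both indices, and a neighbourhood of $0$ in the spectrum. By Lemma 8, every exponent greater than $\theta$ lies in $\frac1L[\log7,\log16]$. The values $\theta$ and $(\log16)/L$ are attained by periodic orbits. This gives (C).

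By Lemma 8 again, an ergodic measure not carried by $\Lambda_1\cup\Lambda_2$ has exponent at most $\theta$. For $\beta>L/3$, its entropy plus $\beta$ times its exponent is at most
$$\log2+\beta\theta<\beta(\log16)/L\le P(-\beta).$$
So for these $\beta$ all equilibrium states are carried by $\Lambda_1\cup\Lambda_2$, and (2) gives
$$P(-\beta)=\tfrac1L\max\{p_1(\beta),p_2(\beta)\},\qquad p_j(\beta)=P_\sigma(\beta\varphi_j).\tag{3}$$
Each $\varphi_j$ is Hölder on the full $3$-shift. Hence $p_j$ is real-analytic, and $\beta\varphi_j$ has a unique equilibrium state, which has positive entropy [Bo2, Ru]. It remains to find the zeros of $p_1-p_2$.

### 4.2 Low-temperature expansion

Put $U=\log\psi'$. This function is even, satisfies $U(x)=3x^2+O(x^4)$, and lies between two positive multiples of $x^2$ on $J$.

For complex $\beta$ with $\operatorname{Re}\beta\ge1$, let $\rho=(15/16)^\beta$. Define operators on $C^1(J,\mathbb C)$ by
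$$\mathsf Ag(x)=g(x/16),\qquad \mathsf Bg(x)=\rho\,e^{-\beta U(x)}\sum_{y\in Y_j}g(\gamma_y(x)).$$
The operator $\mathsf B$ depends holomorphically on $\beta$, and $\|\mathsf B\|=O(|\beta\rho|)$ because $U\ge0$. For real $\beta$,
$$p_j(\beta)=\lim_{n\to\infty}\frac1n\log\sum_{|v|=n}\gamma_v'(0)^{-\beta}
=\beta\log16+\lim_{n\to\infty}\frac1n\log\big((\mathsf A+\mathsf B)^n1\big)(0).$$

Let $\Pi g$ be the constant function $g(0)$. Then $\|\mathsf A^n-\Pi\|=O(16^{-n})$. We apply perturbation theory for an isolated simple eigenvalue [Ka, Chapter VII]. For small $\|\mathsf B\|$, the operator $\mathsf A+\mathsf B$ has a simple eigenvalue $\zeta_j(\beta)$ near $1$, holomorphic in $\beta$. The rest of its spectrum lies in $\{|z|<\frac12\}$, and the spectral projection is $\Pi+O(\|\mathsf B\|)$. For large real $\beta$ it follows that
$$p_j(\beta)=\beta\log16+\log\zeta_j(\beta).\tag{4}$$

Normalize the eigenfunction by $g(0)=1$, so that $g=1+O(\|\mathsf B\|)$. Evaluating the eigenvalue equation at $0$ gives $\zeta_j=1+(\mathsf Bg)(0)$.

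The operator $\mathsf R=\sum_{n\ge0}(\mathsf A^n-\Pi)$ satisfies $\mathsf R(\mathrm{Id}-\mathsf A)=\mathrm{Id}-\Pi$ and $\mathsf R1=0$. Applying it to $(\mathrm{Id}-\mathsf A)g=\mathsf Bg-(\zeta_j-1)g$ yields $g=1+\mathsf{RB}1+O(\|\mathsf B\|^2)$. Therefore
$$\zeta_j=1+(\mathsf B1)(0)+(\mathsf{BRB}1)(0)+O(\|\mathsf B\|^3).$$
Since $\mathsf B1=2\rho e^{-\beta U}$, this reads
$$\zeta_j(\beta)=1+2\rho+2\rho^2\sum_{y\in Y_j}\sum_{n\ge0}\Big(e^{-\beta U(16^{-n}y)}-1\Big)+O(|\beta\rho|^3).$$
The first-order terms of the two modules agree. Subtracting gives
$$\frac{\zeta_1-\zeta_2}{2\rho^2}
=\sum_{n\ge0}\Big(2e^{-\beta U(2\cdot16^{-n})}-e^{-\beta U(16^{-n})}-e^{-\beta U(4\cdot16^{-n})}\Big)+O(|\beta|^3|\rho|).\tag{5}$$

Let $\Psi_N(s)$ be the left side of (5) at $\beta=256^Ns/3$. Let $s$ range over a compact subset of $\{\operatorname{Re}s>0\}$, and write $n=N+m$. As $N\to\infty$, the error term in (5) tends to $0$, and for each fixed $m$,
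$$\beta U(16^{-n}y)\to y^2\,256^{-m}s.$$
Uniformly in $N$, the $m$-th summand is $O(256^{-m})$ for $m\ge0$, and $O(\exp(-c\,256^{|m|}))$ for $m<0$, with some $c>0$. By dominated convergence,
$$\Psi_N(s)\to\Theta(s):=\sum_{m\in\mathbb Z}G(256^{-m}s),\qquad G(s)=2e^{-4s}-e^{-s}-e^{-16s},\tag{6}$$
locally uniformly on $\{\operatorname{Re}s>0\}$. These functions are holomorphic, so their derivatives converge as well. Note that $\Theta(256s)=\Theta(s)$.

### 4.3 The zeros

**Lemma 11.** *For each $s_0>0$, the function $\Theta$ has exactly two zeros in $[s_0,256s_0)$, and both are simple.*

*Proof.* Let $T=\log256$ and $\nu=2\pi/T$. For $\operatorname{Re}z>0$, and by continuation for $\operatorname{Re}z>-1$,
$$\int_0^\infty G(s)s^{z-1}\,ds=-\Gamma(z)(1-4^{-z})^2.$$
Since $4^{i\nu}=i$, the $T$-periodic function $x\mapsto\Theta(e^x)$ has Fourier coefficients
$$c_0=0,\qquad c_k=-\frac1T\,\Gamma(-ik\nu)(1-i^k)^2\quad(k\ne0).$$
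In particular $c_1\neq0$. Recall that $|\Gamma(ix)|^2=\pi/(x\sinh\pi x)$ and that $\sinh kx\ge e^{(k-1)x}\sinh x$ for $x>0$. For $k\ge2$ we get
$$\frac{k|c_k|}{|c_1|}\le2\sqrt k\,e^{-(k-1)\pi\nu/2}\le2\big(\sqrt2\,e^{-\pi^2/T}\big)^{k-1}\le2\cdot4^{-(k-1)},$$
because $e^{-\pi^2/T}<0.17$. These bounds sum to $2/3$.

In the variable $v=\nu x+\arg c_1$ we can therefore write
$$\Theta(e^x)=2|c_1|\big(\cos v+r(v)\big),\qquad |r|\le\tfrac13,\quad|r'|\le\tfrac23.$$
On each interval $[j\pi,(j+1)\pi]$ this function changes sign. It can vanish only on the subinterval where $|\cos v|\le\frac13$. There $|\sin v|>\frac23$, so its derivative does not vanish. Thus each such interval contains exactly one zero, and that zero is simple. ∎

Choose $s_0$ with $\Theta(s_0)\ne0$. By (6) and Lemma 11, for all large $N$ the function $\Psi_N$ has exactly two zeros in $[s_0,256s_0]$. They are simple and converge to those of $\Theta$.

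By (4), the large zeros of $p_1-p_2$ therefore form a sequence $\beta_1<\beta_2<\cdots$ of simple zeros with $\beta_{k+2}/\beta_k\to256$. Put $t_k=-\beta_k$.

By (3), $P$ has a corner at each $t_k$, with one ergodic equilibrium state on $\Lambda_1$ and one on $\Lambda_2$. Between consecutive $t_k$, exactly one horseshoe attains the maximum in (3), and the two alternate. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

We may assume that $\phi$ is defined on the one-sided shift $\Omega=\{1,\dots,k\}^{\mathbb N}$. Indeed, a two-sided potential is a sum of locally constant functions with summable norms. Composing each summand with a power of $\sigma$ makes it one-sided and changes no integral against an invariant measure.

**A repeller with potential $M+\phi$.** For large $M$, put $s(\omega)=e^{-M-\phi(\omega)}$ and $\epsilon=e^{-M+\|\phi\|}$. Order $\Omega$ lexicographically. A *jump* is a pair of adjacent sequences $(w\,j\,k^\infty,\ w\,(j+1)\,1^\infty)$.

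Give length $1$ to the $k-1$ jumps with $w$ empty. Define the other lengths recursively by
$$|(i\omega,i\omega')|=\tfrac12\big(s(i\omega)+s(i\omega')\big)\,|(\omega,\omega')|.$$
For large $M$, the total length $T$ is at most $(k-1)/(1-k\epsilon)\le k$.

Let $X(\omega)$ be the total length of the jumps to the left of $\omega$. Then $X$ is an increasing homeomorphism onto a Cantor set of Lebesgue measure zero with convex hull $[0,T]$. The bounded complementary intervals of this set correspond to the jumps and have the assigned lengths.

Define $\gamma_i'(X(\omega))=s(i\omega)$. Extend $\gamma_i'$ continuously to $\mathbb R$, affinely on each bounded complementary interval and as a constant on each unbounded one. Let $\gamma_i$ be the primitive with $\gamma_i(0)=X(i1^\infty)$.

The integral of $\gamma_i'$ over the interval of a jump $(\omega,\omega')$ is $|(i\omega,i\omega')|$. Since the Cantor set has measure zero, it follows that $\gamma_i(X(\omega))=X(i\omega)$.

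Let $J=[-1,k+1]$. The intervals $\gamma_i([0,T])\subset[0,k]$ are at mutual distance at least $1$, and $|\gamma_i(J)|\le(k+2)\epsilon$. For large $M$ we thus have a Cantor module $\mathcal M$ with $\varphi_{\mathcal M}=M+\phi$. Use one entry map for each of the $k+1$ components of $D$.

**Excursions.** Clearly $C_1\le e^{M+\|\phi\|}$. Each $h_w$ is affine on $(-\infty,0]$ and on $[T,\infty)$, and maps each of these rays into itself. For $y\notin\operatorname{int}J$ this gives $|h_w(y)|\ge h_w'(y)$, so $C_2=1$.

By Lemma 10, excursions have derivative at most $(k+2)e^{M+\|\phi\|}$. Those with $w$ empty have derivative at most $k+2$.

**Assembly.** Add the blender module and two saddle modules. The number of letters does not depend on $M$, so we fix $L$ first. Put $\theta=2M/(3L)$. For large $M$, condition (1) holds in all modules, and every exponent greater than $\theta$ is at least $(M-\|\phi\|)/L>\theta$. Properties (A)–(D) follow as in §4.1.

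Ergodic measures not carried by $\Lambda_{\mathcal M}$ have exponent at most $\theta$. Take $M$ so large that
$$\alpha\,(M/3-\|\phi\|)>L\log2.$$
Then for $\beta\ge\alpha$ the pressure is attained on $\Lambda_{\mathcal M}$, and (2) gives the stated formula.

**Prescribed transitions.** Kucherenko and Quas [KQ, Theorem 1] prove the following. If $p$ is convex and Lipschitz on $(\alpha,\infty)$, and the vertical intercepts of its supporting lines lie in a compact subinterval of $[0,\infty)$, then $p(\beta)=P_\sigma(\beta\phi)$ on $(\alpha,\infty)$ for some continuous $\phi$ on a full shift.

Given distinct numbers $b_1,b_2,\dots>\alpha$, apply this to
$$p(\beta)=1+\sum_{j\ge1}\frac{2^{-j}}{1+b_j}\max(\beta,b_j).$$
Its corners are exactly the $b_j$, and its intercepts lie in $[1,2]$. At each corner there are at least two equilibrium states on the shift. Their entropies are intercepts of supporting lines, hence positive. They lift to $\Lambda_{\mathcal M}$, so the transitions are rich. ∎

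## 6. Realizing a prescribed spectrum

We prove Theorem 3(b). Let $[-c,r_0]$ be the component of $K$ containing $0$, and put $\ell_0=0$. List the other components as $[\ell_n,r_n]$, $n\ge1$, with $r_1>r_2>\cdots$. If there are infinitely many, then $r_n\to0$ by (ii).

### 6.1 A flow with weak contraction

Let $\eta=c/\max K$. Choose an even $C^\infty$ function $q:\mathbb R\to[0,1]$ that equals $1$ near $0$, is non-increasing on $[0,\infty)$, is supported in $(-1,1)$, and satisfies $|yq'(y)|\le\eta$. A cutoff that varies slowly in $\log|y|$ has these properties.

Let $\Phi^\tau$ be the flow of the vector field $Z(y)=yq(y)$. For $\tau\ge0$,
$$(\Phi^\tau)'(0)=e^\tau,\qquad(\Phi^\tau)'\ge e^{-\eta\tau},$$
since $Z'(0)=1$ and $Z'\ge-\eta$. Where $Z(y)\ne0$, we have
$$(\Phi^\tau)'(y)=\frac{Z(\Phi^\tau y)}{Z(y)}\le\frac{\Phi^\tau y}{y}\le\frac1{|y|}.$$
At the zeros of $Z$ other than $0$, the derivative is $1$.

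For an interval $B$ with centre $x_B$ and radius $\rho_B$, transport the flow affinely from $[-1,1]$ to $B$, and call the result $\Phi_B^\tau$. Then
$$(\Phi^\tau_B)'(x)\le\max\{1,\rho_B/|x-x_B|\}\qquad(\tau\ge0,\ x\neq x_B).\tag{7}$$

### 6.2 The modules

The following three kinds of module act directly on $I$ and have $\iota=\mathrm{id}$, so (M2) is automatic. A map that equals the identity near the endpoints of $I$ is made admissible by a flat $C^\infty$ modification outside $I$.

**The modules $\mathcal M_0$ and $\mathcal M_1$.** Choose $\delta\in(0,\frac14)$ with $1-2\delta\ge e^{-c}$. Let $e_1$, $e_2$ and $\gamma$ be affine onto $[2\delta,1]$, $[0,\delta]$ and $[\delta,2\delta]$ respectively. Let $B\subset[\delta,2\delta]$ be an interval centred at the fixed point of $\gamma$. The release map is $\Phi_B^{r_0}$.

For $z\in e_j(I)$ we have $|\gamma^n(z)-x_B|\ge\delta^n\rho_B$. By (7), all excursions have derivative at most $1$. If $r_0>0$, Lemma 7 applies.

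**The negative module.** The entry maps are $x/2$ and $(x+1)/2$, and there are no approach maps. The release maps are $x$ and $e^{-cL}x$. All excursions have derivative at most $1$.

**The positive module.** The approach maps are $\gamma_1(x)=(x+1)/5$ and $\gamma_2(x)=(x+3)/5$. Let $E\subset[\frac14,\frac34]$ be their attractor. Twelve affine entry maps of slope $1/20$ tile
$$D=[0,\tfrac15]\cup[\tfrac25,\tfrac35]\cup[\tfrac45,1].$$
We have $\operatorname{dist}(D,E)=1/20$. By self-similarity,
$$\operatorname{dist}(\gamma_v(z),E)\ge5^{-|v|}/20\qquad(z\in D).\tag{8}$$

Choose words $v_n$, $n\ge0$, such that the intervals $\gamma_{v_n}(I)$ are pairwise disjoint and $|v_n|\le2\log_2(n+2)+1$. Such a prefix code exists by Kraft's inequality. The interval $B_n=\gamma_{v_n}([0,\frac12])$ has its centre in $E$, and its radius is $\rho_n\ge(n+2)^{-5}/20$.

Define two release maps by
$$h_1=\Phi_{B_n}^{L\ell_n},\qquad h_2=\Phi_{B_n}^{Lr_n}\qquad\text{on }B_n,$$
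and by the identity elsewhere. On $B_n$, the $j$-th derivative of $h_i-\mathrm{id}$ is $O(r_n\rho_n^{1-j})$. The supports are disjoint. So the $h_i$ are $C^1$, and they are $C^\infty$ under either extra hypothesis of the theorem.

On each $B_n$, the composition $h_w$ is a non-negative time map of the flow. So (7) gives $h_w'(x)\le1/\operatorname{dist}(x,E)$ for $x\in I\setminus E$. By (8), all excursions have derivative at most $1$.

Finally, if $r_0>0$, add the blender module and require $L\ge(\log2)/r_0$.

### 6.3 The spectrum

For large $L$ we have $g_{ab}'\ge e^{-c|b|}$ on $I$ for all letters $a,b$, where $|b|$ is the length of $b$. For short $b$ this follows from the choices of $\eta$ and $\delta$. For the release maps of the positive and negative modules it holds by construction. The remaining maps do not depend on $L$. Hence all exponents are at least $-c$.

Apply Lemma 8 with $\theta=r_0$. An orbit with exponent greater than $r_0$ eventually reads only release letters of one module. This must be the positive module, since the others give exponents at most $r_0$. By (7), its fibre coordinate must be the centre of some $B_n$. Its exponent then lies in $[\ell_n,r_n]$. So the spectrum is contained in $K$.

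Conversely, Bernoulli measures on the two release letters of the positive module, placed at the centre of $B_n$, give every exponent in $[\ell_n,r_n]$. The same construction in the negative module, at $x=0$, gives $[-c,0]$. So the spectrum equals $K$.

The remaining assertions follow from Proposition 6 and Lemmas 7 and 9. ∎

**Proof of Corollary 4.** Use the modules of §6.2 for
$$K=[-1,0]\cup\{2^{-n}/L:n\ge1\},$$
together with the two Cantor modules of §4.1. The number of letters does not depend on $L$, and all maps are $C^\infty$. Lemma 8 applies with $\theta=0$. It shows that the positive exponents below $(\log7)/L$ are exactly the numbers $2^{-n}/L$, so there are infinitely many gaps. Ergodic measures not carried by $\Lambda_1\cup\Lambda_2$ have exponent less than $(\log2)/L$. Thus (3) and the rest of §4 apply unchanged. ∎

## 7. The restrictions on the spectrum

We prove Theorem 3(a). The arguments are one-dimensional versions of the selection and closing techniques of Pliss and Liao; compare [BGY].

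Let $\Lambda$ be a step porcupine whose fibre maps depend on $\xi_{-m},\dots,\xi_m$. Let $K$ be the closure of its spectrum, and let $S_n$ denote Birkhoff sums of $\varphi^c$.

**Distortion.** Let $\varpi$ be a common modulus of continuity of the functions $\log|f_\xi'|$ near $I$. Given $\varepsilon>0$, take $\delta$ small, with $\varpi(\delta)\le\varepsilon/2$. Suppose $z=(\xi,x)\in\Lambda$ satisfies $S_j(z)\le-\varepsilon j$ for $1\le j\le n$. Induction on $j$ shows that, on $[x-\delta,x+\delta]$,
$$|(f_\xi^j)'|\le e^{-\varepsilon j/2}\quad(j\le n),\qquad
\big|\log|(f^n_\xi)'|-S_n(z)\big|\le\sum_{j<n}\varpi(\delta e^{-\varepsilon j/2})=o(n).\tag{9}$$
The same statement holds for the inverse maps along backward orbits.

### 7.1 Condition (ii)

Fix $\varepsilon>0$, a small $\delta$, and a large $m'\ge m$. Partition $\Lambda$ into finitely many cells, on each of which the word $\xi_{-m'}\cdots\xi_{m'}$ is constant and $x$ lies in an interval of length $\delta/4$.

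Let $\chi>\varepsilon$ be the exponent of a point $z$. Then $S_n(z)-\varepsilon n\to\infty$, so infinitely many times $n$ satisfy
$$S_n(z)-S_j(z)\ge\varepsilon(n-j)\qquad(0\le j\le n).$$
For infinitely many of these times, $F^n(z)$ lies in one and the same cell. Assign that cell to $\chi$.

We obtain arbitrarily long orbit segments that begin and end in this cell, whose averages tend to $\chi$, and to which the backward version of (9) applies. Let $B$ be the closed $\delta/4$-neighbourhood of the cell's interval. The inverse fibre map along each sufficiently long segment sends $B$ into $B$.

Suppose $\chi_1<\chi_2$ are assigned the same cell, and take a long segment for each. Concatenate any numbers of copies of their base words, and repeat the result periodically. The ends of the segments share their central word, so the fibre maps along the segments are unchanged. The composition of the inverse fibre maps has a fixed point in $B$.

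This gives a periodic orbit that stays close to $\Lambda$. For $\delta$ small and $m'$ large, it lies in $\Lambda$ by local maximality. By (9), its exponent is the corresponding weighted mean of $\chi_1$ and $\chi_2$, up to an error that tends to $0$ with the lengths of the segments. Hence $[\chi_1,\chi_2]\subset K$.

The part of the spectrum above $\varepsilon$ is thus covered by finitely many closed intervals contained in $K$. Since $\varepsilon$ is arbitrary, (ii) follows.

### 7.2 Condition (i)

Assume that $\Lambda$ is almost one-to-one. We first prove a steering property.

> For each $\delta>0$ there is $N$ with the following property. For every $(\xi,x)\in\Lambda$ there is a word $V$ of length $N$ such that every $(\xi',x')\in\Lambda$ reading $V\xi_{-m}\cdots\xi_m$ at positions $-N-m,\dots,m$ satisfies $|x'-x|<\delta$.

Choose finitely many points $(\xi^*,x^*)$ with trivial spine such that each $(\xi,x)\in\Lambda$ shares its word $\xi_{-m}\cdots\xi_m$ with one of them and has $|x-x^*|<\delta/2$. Choose $N$ so that all the intervals $f^N_{\sigma^{-N}\xi^*}(I)$ have length less than $\delta/2$. Then $V=\xi^*_{-N-m}\cdots\xi^*_{-m-1}$ has the required property.

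Now let $z_1$ have exponent $\chi_1<0$, let $z_2$ have positive exponent, and fix $\chi\in(\chi_1,0)$. There are arbitrarily large $n_2$ such that
$$S_{n_2}(z_2)>S_j(z_2)\qquad(0\le j<n_2).$$
These inequalities persist under a small change of the fibre coordinate.

By the steering property, there is an orbit segment in $\Lambda$ with three consecutive parts. It follows $z_1$ for $n_1$ steps. It then makes a transition whose length does not depend on $n_1$. Finally it follows $z_2$ for $n_2$ steps, closely enough to preserve the inequalities above. For large $n_1$, the average of $\varphi^c$ over the whole segment is less than $\chi$.

Take the shortest non-empty final subsegment whose average is at most $\chi$. Let $z=(\xi,x)$ be its initial point and $n$ its length. Then $n>n_2$, and minimality gives
$$S_j(z)\le\chi j\quad(1\le j\le n),\qquad S_n(z)=\chi n+O(1).$$

Apply the steering property to $z$, with the $\delta$ of (9) for $\varepsilon=|\chi|$. The length of the resulting word $V$ does not depend on $n$. The periodic sequence with period word $V\xi_{-m}\cdots\xi_{n+m}$ carries a periodic orbit in $\Lambda$, since its return map sends $I$ into $I$. At the position of $\xi_0$, this orbit is within $\delta$ of $x$. By (9), its exponent is $\chi+o(1)$ as $n_2\to\infty$.

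Thus $(\chi_1,0)\subset K$ for every negative exponent $\chi_1$. Since $K$ is closed, (i) follows. ∎
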